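\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[width=6.25in,height=9.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Oc}{\mathrm{O}}
\newcommand{\poten}[1]{\mathrm{U}^{#1}}
\allowdisplaybreaks

\title{Minimal Root's Embeddings for Markov Processes\\ and Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
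Root's solution to the Skorokhod embedding problem is understood for one-dimensional diffusions with integrable starting and target laws, and for transient Markov processes. We treat an arbitrary right Markov process and arbitrary laws. Provided that the target can be embedded at all, a Root's embedding exists if and only if a Poisson equation has a non-negative $\sigma$-finite solution. In that case the equation has a least solution, and an embedding is minimal in the sense of \citet{Monroe} exactly when this solution is its occupation measure. The minimal Root's embedding then maximises the mean of every non-decreasing concave function of time among minimal embeddings. In the opposite case no minimal embedding has this property. For Harris recurrent processes the proviso is unnecessary, and the criterion is made explicit for one-dimensional diffusions and planar Brownian motion. This removes the moment assumptions of \citet{Wang} and treats the recurrent case left open by \citet{GOZ}. A multi-marginal version is also given.
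\end{abstract}

\section{Introduction}

Let $X$ be a Markov process with state space $E$ and semigroup $(P_t)$, and let $\nu,\mu$ be probability measures on $E$. The embedding problem of \citet{Skorokhod} reads:
\begin{equation}\tag{SEP}\label{SEP}
\textit{given $X_0\sim\nu$, find an a.s.\ finite stopping time $\tau$ with $X_\tau\sim\mu$.}
\end{equation}
We call a solution an \emph{embedding}. The many constructions known for Brownian motion are surveyed by \citet{Obloj}. For a general process external randomisation cannot be avoided, and we allow it throughout.

A recurrent process may wander for as long as it likes before the actual embedding begins, so some notion of economy is needed. For a martingale and laws in convex order one asks for uniform integrability. The following notion of \citet{Monroe} makes sense in every setting.

\begin{defn}[Minimal embedding]
An embedding $\tau$ is \emph{minimal} if every randomised stopping time $\theta\le\tau$ with $X_\theta\sim\mu$ equals $\tau$ a.s.
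\end{defn}

For Brownian motion and integrable laws, minimal embeddings were characterised by \citet{CoxHobson} and \citet{Cox}. They can also be described as the minimisers of expected local time; see \citet{BLJ}, \citet{CoxKlimmek} and \citet{Wang}.

\citet{Root} proposed to stop when $(t,X_t)$ enters a \emph{barrier} $\{(t,x):t\ge R(x)\}$. For a general process one has to leave open what happens on the graph of $R$.

\begin{defn}[Root's type]\label{def:root}
A finite stopping time $\tau$ is of \emph{Root's type} if there is a Borel function $R:E\to[0,\infty]$ such that, almost surely,
\[
R(X_\tau)\le\tau\qquad\text{and}\qquad R(X_t)\ge t\quad\text{for all }t<\tau .
\]
A \emph{Root's embedding} is an embedding of this type.
\end{defn}

Every finite hitting time of a barrier is of Root's type (Remark~\ref{rmk:hit}), and the converse holds under mild conditions (Proposition~\ref{prop:hit}).

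Two lines of work are closest to ours. The first concerns one-dimensional diffusions. For laws in convex order, \citet{CoxWang} and \citet{GOR} obtain the barrier from an obstacle problem, \citet{BCH} obtain it by optimal transport, and \citet{COT} treat several marginals. \citet{Wang} drops the convex order. For \emph{integrable} $\nu$ and $\mu$ he constructs a minimal Root's embedding and shows that it has \emph{maximal principal expectation}:
\begin{equation}\tag{m.p.e.}\label{mpe}
\textit{among minimal embeddings, it maximises $\E[\tau\wedge t]$ for all $t>0$ at once.}
\end{equation}
Root's barriers differ here from reversed barriers, which \citet{CoxPeskir} construct for target laws without moments.

The second line concerns \emph{transient} Markov processes. \citet{Rost} proves existence and optimality of a randomised barrier solution when the potential of $\nu$ is $\sigma$-finite. Under duality and absolute continuity, \citet{GOZ} remove the randomisation and identify the barrier as a free boundary. They point to recurrent processes as a case that remains to be done. Other aspects of the recurrent case are studied by \citet{BC76}, \citet{Falkner} and \citet{PR}.

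We assume neither moments, transience nor duality. Potentials need not exist in this generality, and we use instead the Poisson equation
\begin{equation}\tag{PE}\label{PE}
\xi+\mu V_s=\nu V_s+\xi P_s\quad\text{for all }s>0,\qquad\text{where }V_s=\int_0^sP_r\,\dif r .
\end{equation}
By a \emph{solution} we always mean a non-negative $\sigma$-finite measure $\xi$. Formally \eqref{PE} says $\xi A=\mu-\nu$, with $A$ the generator. \citet{DGPR} use integrable solutions of this equation to decide when a L\'evy process has an embedding of finite mean. Our main result (Theorems~\ref{thm:min}, \ref{thm:opt} and~\ref{thm:main}) is as follows.
\begin{quote}\itshape
Suppose that \eqref{SEP} is solvable. A Root's embedding exists if and only if \eqref{PE} has a solution, and if and only if some minimal embedding has the property \eqref{mpe}. In that case the minimal embeddings are those whose occupation measure is the least solution of \eqref{PE}, and the optimal ones among them are exactly those of Root's type.
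\end{quote}
For a diffusion on $\R$ in natural scale the condition becomes
\[
\inf_{x\in\R}\int\big(|x-y|-|y|\big)\,(\mu-\nu)(\dif y)>-\infty ,
\]
and this is therefore the exact range of validity of Wang's existence and optimality theorems.

Section~\ref{sec:pre} collects the basic identities. Sections~\ref{sec:ex}, \ref{sec:min} and~\ref{sec:opt} deal with existence, minimality and optimality. Section~\ref{sec:rec} specialises the results to recurrent processes, and Section~\ref{sec:multi} treats several marginals.

\section{Preliminaries: occupation measures and randomisation}\label{sec:pre}

Throughout, $X$ is a Borel right process on a Lusin space $E$ \citep{Sharpe}. Thus its paths are right-continuous, its semigroup is Borel, and it is strong Markov. A cemetery state, if there is one, counts as a point of $E$, so that $P_t1=1$. Filtrations satisfy the usual conditions and may be larger than the natural one, as long as $X$ remains strong Markov. We have $X_0\sim\nu$ unless a superscript indicates another starting measure. The symbol $\wedge$ also denotes the infimum of two measures.

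A \emph{randomised} stopping time $\theta$ is a stopping time after an independent uniform variable $U$ has been added to $\mathcal F_0$. Let $\mathcal F$ be the $\sigma$-field before this addition. The \emph{survival process} $Z_t=\pb[\theta>t\,|\,\mathcal F]$ is adapted, right-continuous and non-increasing. Every $[0,1]$-valued process of this kind arises from $\theta=\inf\{t:Z_t\le U\}$. By conditioning on the path of $X$ in the same way, any stopping time can be replaced by a randomised stopping time of the natural filtration that has the same joint law with $X$. We call the latter a \emph{rule}. Rules can be mixed, and they can be run one after another.

For a stopping time $\tau$, possibly infinite, put
\[
\Oc^\tau_t(f)=\E\int_0^{t\wedge\tau}f(X_s)\,\dif s,\qquad
\mu^\tau_t=\pb[X_\tau\in\cdot\,,\ \tau\le t].
\]
Their increasing limits as $t\to\infty$ are the \emph{occupation measure} $\Oc^\tau$ and the stopped law $\mu^\tau$. Given a finite measure $\beta$, we say that $\tau$ is \emph{$\beta$-admissible} if $\mu^\tau\le\beta$. A finite $\beta$-admissible $\tau$ is \emph{$\beta$-minimal} if it dominates no other randomised $\beta$-admissible stopping time. So embeddings are the finite $\mu$-admissible times, and minimal embeddings are the $\mu$-minimal ones.

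\begin{lem}\label{lem:bal}
For every stopping time $\tau$ and all $s,t\ge0$,
\begin{equation}\label{eq:bal}
\Oc^\tau_{t+s}+\int_0^s\mu^\tau_{t+s-r}P_r\,\dif r=\nu V_s+\Oc^\tau_tP_s .
\end{equation}
Moreover:
\begin{enumerate}[i)]
\item $\Oc^\tau+\mu^\tau V_s=\nu V_s+\Oc^\tau P_s$;
\item the family $(\Oc^\tau_t)_{t\geq 0}$ determines the family $(\mu^\tau_t)_{t\geq0}$;
\item $\tau$ is $\beta$-admissible if and only if $\nu V_s+\Oc^\tau_tP_s\le\Oc^\tau_{t+s}+\beta V_s$ for all dyadic $s,t$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Markov property, the right side of \eqref{eq:bal} applied to $f$ is $\E\int_0^{s+t\wedge\tau}f(X_u)\,\dif u$. Its excess over $\Oc^\tau_{t+s}(f)$ is $\int_0^s\E[f(X_{\tau+r});\tau\le t+s-r]\,\dif r$, and the strong Markov property gives \eqref{eq:bal}. Letting $t\to\infty$ gives i). The integral in \eqref{eq:bal} lies between $\mu_t^\tau V_s$ and $\mu^\tau_{t+s}V_s$, and $s^{-1}V_sf\to f$ boundedly as $s\downarrow0$ when $f$ is bounded and continuous. This yields ii) and iii).
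\end{proof}

The next lemma is a form of the compactness theorem of \citet{BC77} and of \citet[Prop.~2]{Monroe}.

\begin{lem}\label{lem:comp}
Let $\tau$ be a stopping time.
\begin{enumerate}[i)]
\item Let $Z^n$ be progressive processes with $0\le Z^n_t\le\ind_{t<\tau}$ and $Z^n_{t+2^{-n}}\le Z^n_t$. There is a randomised stopping time $\theta\le\tau$ such that, along a subsequence, $\E\int_0^tZ^n_sf(X_s)\,\dif s\to\Oc^\theta_t(f)$ for all $t$ and all bounded Borel $f$.
\item If $\tau$ is finite and $\beta$-admissible, it dominates a $\beta$-minimal randomised stopping time.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $Z$ be a weak limit of a subsequence in the Hilbert space of progressive processes that are square integrable for $\pb\otimes e^{-t}\dif t$. Closed convex sets are weakly closed. Hence $0\le Z_t\le\ind_{t<\tau}$ and $Z_{t+d}\le Z_t$ almost everywhere, for each dyadic $d>0$. Almost surely $t\mapsto\int_0^tZ_s\,\dif s$ is therefore concave. Its right derivative is a version of $Z$ and is a survival process.

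ii) Minimise $\E[1-e^{-\theta}]=\E\int_0^\infty e^{-t}Z_t\,\dif t$ over the randomised $\beta$-admissible $\theta\le\tau$. The minimum is attained, by i) and Lemma~\ref{lem:bal}\,iii). A $\beta$-admissible time below the minimiser, even with further randomisation, has a survival process that competes in this problem. It thus equals the minimiser.
\end{proof}

\begin{rmk}\label{rmk:hit}
Let $R$ be Borel and suppose that
\[
T_R:=\inf\{t>0:t\ge R(X_t)\}
\]
is finite. For rational $r>0$ let $A_r$ be the fine closure of $\{R<r\}$. Almost surely $X_{T_R}\in A_r$ on $\{T_R<r\}$, and $A_r$ is not visited during $[r,T_R)$. So $T_R$ is of Root's type, with a Borel version of $x\mapsto\inf\{r:x\in A_r\}$ as its function.
\end{rmk}

\section{Existence and construction of Root's embeddings}\label{sec:ex}

We regard a $\sigma$-finite measure $\xi$ as a budget of time, and stop a particle only where the budget is spent. For $\delta=2^{-n}$ define
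\begin{equation}\label{eq:scheme}
o^n_0=0,\qquad o^n_{k+1}=\big(\nu V_\delta+o^n_kP_\delta\big)\wedge\xi .
\end{equation}
Induction gives $o^{n+1}_{2k}\le o^n_k$. The recursion is Root's device in discrete time \citep[cf.][]{Dinges}. It discretises the obstacle problem
\[
\min\{\nu+oA-\partial_to,\ \xi-o\}=0,\qquad o_0=0 .
\]
The point of the next lemma is that the device can also be run underneath a given stopping time. We call a $\sigma$-finite measure $\xi$ a \emph{$\beta$-supersolution} if
\[
\nu V_s+\xi P_s\le\xi+\beta V_s\quad\text{for all }s>0 .
\]

\begin{lem}\label{lem:key}
Let $\xi$ be a $\beta$-supersolution and let $\tau$ be $\beta$-admissible. There is a randomised $\beta$-admissible stopping time $\theta\le\tau$ with $\Oc^\theta\le\xi$. When $\tau\equiv\infty$ it can be chosen so that $\Oc^\theta_t=\lim_no^n_{2^nt}$ for dyadic $t$, and
\begin{equation}\label{eq:greedy}
\Oc^\sigma_t\le\Oc^\theta_t\quad\text{for all $t$ and all stopping times $\sigma$ with }\Oc^\sigma\le\xi .
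\end{equation}
\end{lem}

\begin{proof}
Fix $\delta=2^{-n}$ and put $Z_t=1$ for $t<0$. Suppose that $Z$ has been defined before time $k\delta$, and that the measure $o_k(f):=\E\int_0^{k\delta}Z_tf(X_t)\,\dif t$ satisfies $o_k\le\xi$. Let
\[
a_k(f)=\E\int_{k\delta}^{(k+1)\delta}\ind_{t<\tau}Z_{t-\delta}f(X_t)\,\dif t .
\]
Let $p_k:E\to[0,1]$ be a density of $a_k\wedge(\xi-o_k)$ with respect to $a_k$, and set
\[
Z_t=\ind_{t<\tau}\,Z_{t-\delta}\,p_k(X_t),\qquad k\delta\le t<(k+1)\delta .
\]
Then $o_{k+1}=(o_k+a_k)\wedge\xi$. By the Markov property,
\begin{equation}\label{eq:defect}
\big(\nu V_\delta+o_kP_\delta-o_{k+1}\big)(f)=\E\int_0^{(k+1)\delta}(Z_{t-\delta}-Z_t)f(X_t)\,\dif t=b_k(f)+c_k(f),
\end{equation}
where
\[
b_k(f)=\E\int_0^{(k+1)\delta}\ind_{\tau\le t}Z_{t-\delta}f(X_t)\,\dif t,\qquad c_k=\sum_{j\le k}(1-p_j)a_j .
\]
Since $\ind_{\tau\le t}Z_{t-\delta}\le\ind_{\tau\le t<\tau+\delta}$, we have $b_k\le\mu^\tau V_\delta\le\beta V_\delta$. The measure $(1-p_j)a_j=(o_j+a_j-\xi)^+$ is carried by a set on which $o_{j+1}=\xi$. As the $o_j$ increase, $c_k$ is carried by a set $C_k$ on which $o_{k+1}=\xi$. We claim that
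\[
\nu V_\delta+o_kP_\delta\le o_{k+1}+\beta V_\delta .
\]
Off $C_k$ this follows from \eqref{eq:defect}. On $C_k$ it follows from $o_k\le\xi$ and the supersolution inequality. Iteration gives
\[
\nu V_{l\delta}+o_kP_{l\delta}\le o_{k+l}+\beta V_{l\delta}\qquad\text{for all }k,l .
\]
Now apply Lemma~\ref{lem:comp}\,i) to the processes $Z=Z^n$. The limit $\theta\le\tau$ has $\Oc^\theta\le\xi$, and it is $\beta$-admissible by Lemma~\ref{lem:bal}\,iii).

If $\tau\equiv\infty$, then $b_k=0$, and \eqref{eq:defect} shows that $o_k$ is the measure $o^n_k$ of \eqref{eq:scheme}. If $\Oc^\sigma\le\xi$, then \eqref{eq:bal} gives $\Oc^\sigma_{(k+1)\delta}\le(\nu V_\delta+\Oc^\sigma_{k\delta}P_\delta)\wedge\xi$. So $\Oc^\sigma_{k\delta}\le o^n_k$ by induction. This proves \eqref{eq:greedy} for dyadic $t$, and hence for all $t$.
\end{proof}

The barrier cannot be read off from densities, since it may be null for every occupation measure. We find it by a minimax argument.

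\begin{lem}\label{lem:dich}
Let $S\le T$ be finite stopping times, for any starting law, and let $\eta(f)=\E\int_S^Tf(X_s)\,\dif s$. Let $\lambda$ be a finite measure. Suppose that every rule whose occupation measure under $\pb^\lambda$ is at most $\eta$ vanishes $\pb^\lambda$-a.s. Then $\lambda$ is carried by a Borel set which is a.s.\ not visited during $[S,T)$.
\end{lem}

\begin{proof}
Put $\eta'(f)=\E\int_S^Te^{-s}f(X_s)\,\dif s$. Let $\mathcal Z$ be the set of survival processes, under $\pb^\lambda$, of rules bounded by $1$. It is convex, and weakly compact by the proof of Lemma~\ref{lem:comp}. For $Z\in\mathcal Z$ and bounded Borel $h\ge0$ let
\[
\Lambda(Z,h)=\E^\lambda\int_0^1Z_s\big(1-h(X_s)\big)\dif s+\eta'(h).
\]
If $Z\neq0$, its occupation measure exceeds $\eta'$ on some set, so $\inf_h\Lambda(Z,h)=-\infty$. Also $\inf_h\Lambda(0,h)=0$. The function $\Lambda$ is affine in each variable and weakly continuous in $Z$. The minimax theorem of \citet{Fan} therefore gives $\inf_h\max_Z\Lambda=\max_Z\inf_h\Lambda=0$. Choose $h_n$ with $\max_Z\Lambda(Z,h_n)\le2^{-n}$, and let
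\[
v_n(x)=\sup_{\sigma\le1}\E^x\int_0^\sigma\big(1-h_n(X_s)\big)\dif s\ \in[0,1].
\]
This function is the increasing limit of the values given by backward induction on dyadic grids. So it is Borel, it is the value in every filtration, and $\lambda(v_n)+\eta'(h_n)\le2^{-n}$. In particular $B=\{v_n\to0\}$ carries $\lambda$.

Suppose that $B$ is visited during $[S,T)$ with positive probability. The optional section theorem gives a stopping time $D$ with $\pb[D<\infty]>0$, such that $S\le D<T$ and $X_D\in B$ on $\{D<\infty\}$. Running from $D$ to $T\wedge(D+1)$ shows that
\[
\E\big[e^{-D}v_n(X_D);D<\infty\big]\ \ge\ \E\big[e^{-D}\big((T-D)\wedge1\big);D<\infty\big]-e\,\eta'(h_n).
\]
The left side tends to zero and the right side to a positive number, a contradiction.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $\tau$ be finite. Suppose that $\E[\sigma\wedge t]\le\E[\tau\wedge t]$ for all $t$ and all $\sigma$ with $\Oc^\sigma\le\Oc^\tau$. Then $\tau$ is of Root's type.
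\end{lem}

\begin{proof}
Fix a rational $t>0$. Let $\lambda=\pb[X_\tau\in\cdot\,,\tau<t]$ and $\eta(f)=\E\int_{t\wedge\tau}^\tau f(X_s)\,\dif s$. Suppose that some rule is non-trivial under $\pb^\lambda$ and has occupation measure at most $\eta$. Define $\sigma$ by running this rule after $\tau$ on $\{\tau<t\}$, and by $\sigma=t$ otherwise. Then $\Oc^\sigma\le\Oc^\tau_t+\eta=\Oc^\tau$ and $\E[\sigma\wedge t]>\E[\tau\wedge t]$, which is excluded.

By Lemma~\ref{lem:dich} there is thus a Borel set $B_t$ such that, a.s., $X_\tau\in B_t$ on $\{\tau<t\}$ and $X_s\notin B_t$ for $t\le s<\tau$. The function $R(x)=\inf\{t\in\mathbb Q,\ t>0:x\in B_t\}$ satisfies Definition~\ref{def:root}.
\end{proof}

For a Borel set $B$ let $D_B=\inf\{t\ge0:X_t\in B\}$ and $\phi_B(x)=\E^x[e^{-D_B}]$. If $s<\tau$ and $X_\tau\in B$, the path after time $s$ enters $B$ within time $\tau-s$. Since $\tau e^{-\tau}\le1$, every finite $\tau$ and every universally measurable set $N$ satisfy
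\begin{equation}\label{eq:lower}
\E\int_0^\tau e^{-s}(\ind_N\phi_B)(X_s)\,\dif s\ \ge\ \E\Big[e^{-\tau}\int_0^\tau\ind_N(X_s)\,\dif s\Big]-\pb[X_\tau\notin B].
\end{equation}

\begin{lem}\label{lem:finite}
If $\tau$ is of Root's type with function $R$, then $\Oc^\tau(\phi_{\{R<k\}})\le k+1$ for all $k$, and $\Oc^\tau$ is $\sigma$-finite.
\end{lem}

\begin{proof}
Let $B_k=\{R<k\}$, and let $D$ be the first entrance time of $B_k$ from time $k$ on. Then $D\ge\tau$, so the Markov property gives
\[
\E\int_{k\wedge\tau}^\tau\phi_{B_k}(X_s)\,\dif s=\E\int_{k\wedge\tau}^\tau e^{-(D-s)}\dif s\le1 .
\]
This proves the bound, and shows that $\Oc^\tau$ is $\sigma$-finite off $N=\bigcap_k\{\phi_{B_k}=0\}$. Finally $\pb[X_\tau\notin B_k]\le\pb[\tau\ge k]\to0$, so \eqref{eq:lower} gives $\Oc^\tau(N)=0$.
\end{proof}

\begin{thm}\label{thm:exist}
Suppose that \eqref{SEP} is solvable. The following are equivalent:
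\begin{enumerate}[i)]
\item there is a Root's embedding;
\item the equation \eqref{PE} has a solution;
\item some embedding has a $\sigma$-finite occupation measure.
\end{enumerate}
Moreover, if $\xi$ is $\sigma$-finite and is the occupation measure of an embedding, there is a Root's embedding $\theta$ with $\Oc^\theta=\xi$. It satisfies \eqref{eq:greedy}, and $\Oc^\theta_t=\lim_no^n_{2^nt}$ for dyadic $t$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:finite} gives i)$\Rightarrow$iii), and Lemma~\ref{lem:bal}\,i) gives iii)$\Rightarrow$ii). For ii)$\Rightarrow$iii), apply Lemma~\ref{lem:key} with $\beta=\mu$ to any embedding $\tau$.

It remains to prove the last assertion, which contains iii)$\Rightarrow$i). Let $\xi=\Oc^\sigma$ for an embedding $\sigma$, so that $\xi$ solves \eqref{PE}. Take $\theta$ from Lemma~\ref{lem:key} with $\beta=\mu$ and $\tau\equiv\infty$. By \eqref{eq:greedy}, $\xi=\Oc^\sigma\le\Oc^\theta\le\xi$. Comparing \eqref{PE} with Lemma~\ref{lem:bal}\,i) and cancelling the $\sigma$-finite measure $\xi$, we get $\mu^\theta V_s=\mu V_s$. So $\mu^\theta$ has mass one and $\theta$ is an embedding. It is of Root's type by Lemma~\ref{lem:barrier}.
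\end{proof}

Solvability of \eqref{SEP} has to be assumed. For uniform motion to the right on $\R$, with $\nu=\delta_1$ and $\mu=\delta_0$, Lebesgue measure on $\R\setminus[0,1]$ solves \eqref{PE}, but there is no embedding.

We next remove the randomisation. The argument is the shifting of barriers used by \citet{GOZ}, who attribute it to R.~M.~Chacon, in a form that needs no dual process. It uses the condition
\begin{equation}\label{eq:ac}
\begin{gathered}
\text{there is a $\sigma$-finite measure $m$ with $\nu P_t\ll m$ for all $t>0$,}\\
\text{and $\nu\wedge\mu$ charges no semipolar set.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:hit}
Under \eqref{eq:ac}, a Root's embedding $\tau$ with function $R$ equals $T_R$ a.s.
\end{prop}

\begin{proof}
We may take $m$ finite. For $a>0$ let
\[
H^a=\inf\{t\ge0:a+t>R(X_t)\},\qquad \bar H^a=\inf\{t\ge0:a+t\ge R(X_t)\}.
\]
Then $H^b\le\bar H^a\le H^a$ for $b>a$. So $\bar H^a=H^a$ holds $\pb^m$-a.s.\ whenever $a$ is a continuity point of the monotone function $a\mapsto\E^m[e^{-H^a}]$. For such $a$, the Markov property at time $a$ gives
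\[
\inf\{t\ge a:t\ge R(X_t)\}=\inf\{t\ge a:t>R(X_t)\}\ge\tau\quad\text{a.s.}
\]
Letting $a\downarrow0$ yields $T_R\ge\tau$. On $\{\tau>0\}$ the inequality $R(X_\tau)\le\tau$ gives $T_R\le\tau$. On $\{\tau=0\}$ the point $X_0$ lies in $\{R=0\}$, and its law on this event is at most $\nu\wedge\mu$. The points of $\{R=0\}$ that are irregular for it form a semipolar set. Hence $T_R=0$ a.s.\ on $\{\tau=0\}$.
\end{proof}

\section{Minimality of Root's embeddings}\label{sec:min}

The following lemma is an analogue of the least action principle for sandpiles \citep{FLP}. We shall need it for measures $\beta$ of mass greater than one as well as for $\beta=\mu$.

\begin{lem}\label{lem:least}
Suppose that there are a $\beta$-supersolution and a finite $\beta$-admissible stopping time. Then there is a least $\beta$-supersolution $\xi_\beta$. A finite $\beta$-admissible $\tau$ is $\beta$-minimal if and only if $\Oc^\tau=\xi_\beta$.
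\end{lem}

\begin{proof}
By Lemma~\ref{lem:comp}\,ii), $\beta$-minimal times exist. Let $\tau$ be any one of them and let $\xi$ be any $\beta$-supersolution. The time $\theta\le\tau$ of Lemma~\ref{lem:key} must equal $\tau$, so $\Oc^\tau\le\xi$. In particular $\Oc^\tau$ is $\sigma$-finite. By Lemma~\ref{lem:bal}\,i) it is a $\beta$-supersolution, and hence the least one.

Conversely, let $\Oc^\tau=\xi_\beta$ and let $\theta\le\tau$ be $\beta$-admissible. Then $\Oc^\theta\le\xi_\beta$ is a $\beta$-supersolution, so $\Oc^\theta=\Oc^\tau$. Testing with a strictly positive $\xi_\beta$-integrable function gives $\theta=\tau$.
\end{proof}

\begin{thm}\label{thm:min}
Suppose that \eqref{SEP} and \eqref{PE} are solvable. Then \eqref{PE} has a least solution $\xi^*$, and an embedding $\tau$ is minimal if and only if $\Oc^\tau=\xi^*$. There is a minimal Root's embedding $\tau^*$, and $\Oc^{\tau^*}_t$ is the limit of the scheme \eqref{eq:scheme} with $\xi=\xi^*$.
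\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:least} with $\beta=\mu$. The measure $\xi^*=\xi_\mu$ is the occupation measure of an embedding, so it solves \eqref{PE}. Every solution is a $\mu$-supersolution and so dominates $\xi^*$. Theorem~\ref{thm:exist} provides $\tau^*$.
\end{proof}

Note that $\Oc^\tau$ is not assumed $\sigma$-finite here. The theorem says that if one embedding has a $\sigma$-finite occupation measure, then all minimal embeddings do.

\section{Optimality of minimal Root's embeddings}\label{sec:opt}

We first show that \emph{every} Root's embedding spends its budget as early as possible.

\begin{prop}\label{prop:ver}
Let $\tau$ be a Root's embedding. Then $\Oc^\sigma_t\le\Oc^\tau_t$ for all $t$ and all stopping times $\sigma$ with $\Oc^\sigma\le\Oc^\tau$. The joint law of $(\tau,X_\tau)$ is determined by $\Oc^\tau$. Under \eqref{eq:ac}, $\tau$ itself is determined by $\Oc^\tau$.
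\end{prop}

\begin{proof}
The measure $\xi=\Oc^\tau$ is $\sigma$-finite by Lemma~\ref{lem:finite}. Let $\theta$ be the embedding given for $\xi$ by Theorem~\ref{thm:exist}. In view of \eqref{eq:greedy}, the first claim follows once we show that $\Oc^\theta_T\le\Oc^\tau_T$ for each $T>0$.

Fix a bounded Borel $f\ge0$ with $\xi(f)<\infty$. With $R$ the function of $\tau$, put
\[
\psi_r(x)=\E^x\big[f(X_{T-r});\ R(X_s)\ge r+s\text{ for all }s\in[0,T-r]\big],\qquad0\le r\le T .
\]
Let $\rho\in\{\theta,\tau\}$ and $u\ge0$. By the Markov property,
\[
\E[\psi_0(X_u);u<\rho]=\E\big[f(X_{u+T});\ u<\rho,\ R(X_{u+s})\ge s\text{ for all }s\in[0,T]\big].
\]
Discard the constraints with $u+s<\rho$ and use the strong Markov property at $\rho$. This gives
\[
\E[\psi_0(X_u);u<\rho]\le\E[f(X_{u+T});u+T<\rho]+\E[\psi_{\rho-u}(X_\rho);u<\rho\le u+T].
\]
For $\rho=\tau$ equality holds, because $R(X_{u+s})\ge u+s$ whenever $u+s<\tau$. Integration in $u$ yields
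\[
\xi(\psi_0)\le\xi(f)-\Oc^\rho_T(f)+\int_0^T\E[\psi_r(X_\rho);\rho\ge r]\,\dif r ,
\]
again with equality for $\rho=\tau$. The last integral is at most $\int_0^T\mu(\psi_r)\,\dif r$. For $\rho=\tau$ it equals this number, since on $\{\tau<r\}$ we have $R(X_\tau)<r$ and so $\psi_r(X_\tau)=0$. Hence $\Oc^\theta_T(f)\le\Oc^\tau_T(f)$, as required.

Two Root's embeddings with the same occupation measure thus have the same family $(\Oc_t)$, and Lemma~\ref{lem:bal}\,ii) gives the second claim. Their mixture by a fair coin also has this family, so it is of Root's type by Lemma~\ref{lem:barrier}. Its function $R$ serves for both embeddings. Under \eqref{eq:ac} both therefore equal $T_R$.
\end{proof}

\begin{thm}\label{thm:opt}
Let $\tau^*$ be a minimal Root's embedding and let $\sigma$ be any minimal embedding. Then $\Oc^\sigma_t\le\Oc^{\tau^*}_t$ for all $t$, and
\[
\E[F(\sigma)]\le\E[F(\tau^*)]\quad\text{for every non-decreasing concave }F:\R_+\to\R .
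\]
If the two sides are finite and equal for one continuous, increasing, strictly concave $F$, then $\sigma$ is of Root's type and $(\sigma,X_\sigma)$ has the law of $(\tau^*,X_{\tau^*})$. Under \eqref{eq:ac} we then have $\sigma=\tau^*$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:exist} and~\ref{thm:min}, $\Oc^\sigma=\Oc^{\tau^*}$. So Proposition~\ref{prop:ver} gives the first inequality. Taking total masses, $\E[\sigma\wedge t]\le\E[\tau^*\wedge t]$. The second inequality follows, since $F-F(0)$ is an increasing limit of non-negative combinations of the functions $x\mapsto x\wedge t$.

In the case of equality, write $F(x)=F(0)+bx+\int(x\wedge t)\,\kappa(\dif t)$, where $b\geq0$ and $\kappa=-F''$ has full support. Then $\E[\sigma\wedge t]=\E[\tau^*\wedge t]$ for $\kappa$-a.e.\ $t$, and so for all $t$. Lemma~\ref{lem:barrier} and Proposition~\ref{prop:ver} finish the proof.
\end{proof}

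Minimal embeddings exist whenever embeddings do. One might therefore hope for an optimal one, of some other form, when \eqref{PE} has no solution. The main theorem rules this out.

\begin{thm}\label{thm:main}
Let $X$ be a Borel right process, and let $\nu,\mu$ be probability measures for which \eqref{SEP} is solvable. The following are equivalent:
\begin{enumerate}[i)]
\item there is a Root's embedding;
\item the equation \eqref{PE} has a solution;
\item some embedding has a $\sigma$-finite occupation measure;
\item some minimal embedding has the property \eqref{mpe};
\item the minimal embeddings $\theta$ are tight, that is, $\sup_\theta\pb[\theta\geq t]\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The first three statements are equivalent by Theorem~\ref{thm:exist}. They imply iv) by Theorems~\ref{thm:min} and~\ref{thm:opt}. If $\tau^*$ has the property \eqref{mpe}, every minimal $\theta$ satisfies $\pb[\theta\ge t]\le t^{-1}\E[\tau^*\wedge t]$, and the bound tends to zero. So iv) implies v). We prove v)$\Rightarrow$ii) in three steps.

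\medskip\noindent\emph{Step 1: relaxing the target.}
Let $\tau$ be an embedding. Choose $t_j$ with $\pb[\tau>t_j]\le2^{-j}$, and put
\[
\alpha_n=\sum_{j\ge n}\pb[X_{t_j}\in\cdot\,,\tau>t_j],\qquad\beta_n=\mu+\alpha_n .
\]
The time $\tau\wedge t_n$ is bounded and $\beta_n$-admissible. Let $\sigma_n\le\tau\wedge t_n$ be $\beta_n$-minimal, and let $\mu_n$ be the law of $X_{\sigma_n}$. By Lemma~\ref{lem:least}, the finite measure $\xi_n=\Oc^{\sigma_n}$ is the least $\beta_n$-supersolution. Since $\beta_n$ decreases, $\xi_n$ increases to a measure $\xi\le\Oc^\tau$.

From $\mu_n\le\mu+\alpha_n$ we get $|\mu_n(B)-\mu(B)|\le2^{1-n}$ for all $B$. Passing to the limit in Lemma~\ref{lem:bal}\,i), we see that $\xi$ satisfies the identity \eqref{PE}. It remains to show that $\xi$ is $\sigma$-finite.

By Theorem~\ref{thm:exist} there is a Root's embedding $\rho_n$ of $\mu_n$, with function $R_n$ say, such that $\Oc^{\rho_n}=\xi_n$. It is $\beta_n$-minimal by Lemma~\ref{lem:least}.

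\medskip\noindent\emph{Step 2: $\rho_n$ lies below a minimal embedding of $\mu$.}
Running $X$ from $\sigma_n$ to $\tau$ defines a finite rule $\Gamma$ which carries $\mu_n$ to $\mu$. For a measure $a\le\mu_n$, write $a\Gamma$ for the final measure when this rule is started from $a$. Let $\kappa=\mu_n\wedge\mu$, $q=\dif\kappa/\dif\mu$ and $a_0=\mu_n-\kappa$, so that $a_0\le\alpha_n$.

We extend $\rho_n$ as follows. At time $\rho_n$, run $\Gamma$ with probability $(\dif a_0/\dif\mu_n)(X_{\rho_n})$, and otherwise stop. Whenever a run ends at a point $y$, run $\Gamma$ again with probability $q(y)$, and otherwise stop. The successive runs start from the measures $a_0$ and $a_{j+1}=q\cdot(a_j\Gamma)$. If $\sum_{j\le J}a_j\le\mu_n$, then
\[
\sum_{j\le J+1}a_j\le a_0+q\cdot(\mu_n\Gamma)=a_0+\kappa=\mu_n .
\]
By induction the procedure is well defined and $\sum_ja_j\le\mu_n$. So the number of runs is a.s.\ finite. The law of $X$ at the resulting time $\tau_n\ge\rho_n$ is
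\[
\kappa+(1-q)\cdot\Big(\sum_ja_j\Big)\Gamma\ \le\ \kappa+(1-q)\mu=\mu .
\]
Thus $\tau_n$ embeds $\mu$, and $\pb[X_{\rho_n}\in\cdot\,,\tau_n>\rho_n]\le\alpha_n$.

Let $\theta_n\le\tau_n$ be a minimal embedding. Splitting according to whether $\theta_n\le\rho_n$ or not, we see that $X_{\theta_n\wedge\rho_n}$ has law at most $\mu+\alpha_n$. Since $\rho_n$ is $\beta_n$-minimal, it follows that $\theta_n\ge\rho_n$. By v), therefore,
\[
\varepsilon_k:=\sup_n\pb[\rho_n\ge k]\longrightarrow0\quad\text{as }k\to\infty .
\]

\medskip\noindent\emph{Step 3: $\xi$ is $\sigma$-finite.}
The finite measure $\pi(f)=\E\int_0^\tau e^{-s}f(X_s)\,\dif s$ is equivalent to $\Oc^\tau$. The densities $g_n=\dif\xi_n/\dif\pi$ increase to a density $g$ of $\xi$. We must show that $N=\{g=\infty\}$ is $\pi$-null.

Let $B_{n,k}=\{R_n<k\}$ and $\phi_{n,k}=\phi_{B_{n,k}}$. Lemma~\ref{lem:finite} gives $\xi_n(\phi_{n,k})\le k+1$. So for every $M>0$,
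\[
\pi(\ind_N\phi_{n,k})\le\pi\big(N\cap\{g_n\le M\}\big)+\frac{k+1}M .
\]
Hence $\pi(\ind_N\phi_{n,k})\to0$ as $n\to\infty$, for each fixed $k$. On the other hand,
\[
\pb[X_\tau\notin B_{n,k}]\le\mu_n(E\setminus B_{n,k})+2^{1-n}\le\varepsilon_k+2^{1-n}.
\]
Letting $n\to\infty$ in \eqref{eq:lower} gives $\E[e^{-\tau}\int_0^\tau\ind_N(X_s)\,\dif s]\le\varepsilon_k$ for all $k$. Thus $\pi(N)=0$.
\end{proof}

\begin{rmk}
In the transient setting of \citet{Rost}, condition iii) holds for every embedding. When the five conditions fail, we do not claim a characterisation of the minimal embeddings.
\end{rmk}

\section{Root's embeddings for recurrent processes}\label{sec:rec}

\subsection{Harris recurrent processes}

The process $X$ is \emph{Harris recurrent} if it has a non-zero $\sigma$-finite invariant measure $m$ such that $m(B)>0$ implies $\int_0^\infty\ind_B(X_t)\,\dif t=\infty$, $\pb^x$-a.s.\ for all $x$. In that case every $\sigma$-finite measure $\eta$ with $\eta P_s\le\eta$ for all $s$ is a multiple of $m$ \citep{AKR}. A set is \emph{$m$-polar} if it is $\pb^m$-a.s.\ never visited.

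\begin{thm}\label{thm:harris}
Let $X$ be Harris recurrent and let $\nu,\mu$ be arbitrary probability measures. A Root's embedding exists if and only if \eqref{PE} has a solution. In that case:
\begin{enumerate}[i)]
\item the solutions of \eqref{PE} are the measures $\xi^*+cm$, $c\ge0$;
\item an embedding $\tau$ is minimal if and only if there is no $c>0$ with $\Oc^\tau\ge cm$;
\item unless $\mu$ is carried by an $m$-polar set, the occupation measures of Root's embeddings are exactly the measures $\xi^*+cm$, $c\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi$ solve \eqref{PE}, and take $\theta$ from Lemma~\ref{lem:key} with $\beta=\mu$ and $\tau\equiv\infty$. Choose $B$ with $m(B)>0$ and $\xi(B)<\infty$. Since $\Oc^\theta(B)<\infty$, recurrence forces $\theta<\infty$ a.s. So $\theta$ is an embedding, and Theorem~\ref{thm:exist} gives the equivalence.

i) The measure $\xi-\xi^*$ is non-negative, $\sigma$-finite and invariant, so it is a multiple of $m$. Conversely, adding $cm$ to a solution gives a solution.

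ii) If $\xi^*\ge cm$ with $c>0$, then $\xi^*-cm$ is a smaller solution, which is impossible. Now let $\tau$ be an embedding which is not minimal, and let $\theta'\le\tau$ be a different embedding. The measure $\eta(f)=\E\int_{\theta'}^\tau f(X_s)\,\dif s$ is non-zero. It is invariant, by Lemma~\ref{lem:bal}\,i) for the process started at time $\theta'$. Hence $(\eta\wedge m)P_s\le\eta\wedge m$, and so $\eta\wedge m=cm$. Since $\eta=\int_0^\infty e^{-s}\eta P_s\,\dif s$ charges every set of positive $m$-measure, $c>0$.

iii) Only the attainment of each $c$ needs proof. Let $\theta$ be as above, with $\xi=\xi^*+cm$. It is a Root's embedding by Lemma~\ref{lem:barrier}, and $\Oc^\theta=\xi^*+c'm$ with $c'\le c$. Suppose that $c'<c$. Choose a probability measure $m'$ equivalent to $m$ with $m'\le Km$ for some $K$, so that $m'V_1\le Km$. If a non-trivial rule had occupation measure at most $m'V_1$ under $\pb^\mu$, then running it after $\theta$ with a small probability would contradict \eqref{eq:greedy}. By Lemma~\ref{lem:dich}, $\mu$ is therefore carried by a set that is $\pb^{m'}$-a.s.\ not visited during $[0,1)$. By invariance this set is $m$-polar.
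\end{proof}

\subsection{One-dimensional diffusions}

Let $X$ be a regular diffusion on $\R$ in natural scale. Let $L^x$ be its semimartingale local time and $m$ its speed measure, normalised by $\int_0^tf(X_s)\,\dif s=\int f(x)L^x_t\,m(\dif x)$. An example is $\dif X=\sigma(X)\,\dif W$ with $\sigma$ continuous and positive, for which $m=\sigma^{-2}\dif x$. The process is Harris recurrent, has transition densities with respect to $m$, and has no non-empty semipolar set. So \eqref{eq:ac} holds. Every $\mu$ can be embedded, by waiting for $X$ to hit an independent sample of $\mu$. Define
\[
G(x)=\int\big(|x-y|-|y|\big)\,(\mu-\nu)(\dif y).
\]
The integrand is bounded in $y$, so no moments are needed.

\begin{thm}\label{thm:1d}
The conditions of Theorem~\ref{thm:main} hold if and only if $\inf G>-\infty$. In that case:
\begin{enumerate}[i)]
\item an embedding $\tau$ is minimal if and only if $\inf_x\E[L^x_\tau]=0$, and the same is true if minimality is tested only against stopping times of the given filtration;
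\item for each $C\ge-\inf G$ there is exactly one Root's embedding $\tau_C$ with $\E[L^x_{\tau_C}]=G(x)+C$, and there are no other Root's embeddings;
\item $\tau_C$ is the hitting time of the closed barrier $\{(t,x):\E[L^x_{t\wedge\tau_C}]=G(x)+C\}$, and it is minimal if and only if $C=-\inf G$.
\end{enumerate}
\end{thm}

\begin{proof}
For a finite stopping time $\theta$ let $\ell^\theta(x)=\E[L^x_\theta]$, so that $\Oc^\theta=\ell^\theta m$. Apply Tanaka's formula to the bounded function $y\mapsto|x-y|-|y|$. Localisation and monotone convergence give the identity
\begin{equation}\label{eq:tanaka}
\ell^\theta(x)=\ell^\theta(0)+\int\big(|x-y|-|y|\big)\,(\mu^\theta-\nu)(\dif y)
\end{equation}
in $[0,\infty]$. For an embedding, either $\ell^\theta\equiv\infty$ or $\ell^\theta=G+C$ for a constant $C$. Hence condition iii) of Theorem~\ref{thm:main} forces $\inf G>-\infty$.

Conversely, suppose that $\inf G>-\infty$. Put $g=G-\inf G$ and let $\tau$ be an embedding. Consider the stopping times $\theta\le\tau$ of the given filtration with $\ell^\theta\le g$. This family contains $0$ and is closed under increasing limits, so it has a maximal element $\theta$. By \eqref{eq:tanaka}, $w=g-\ell^\theta\ge0$ is continuous and $w''=2(\mu-\mu^\theta)$.

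On $\{w(X_\theta)>0\}$ we have $\theta=\tau$ a.s. Otherwise there would be an open interval $I$ with $w\ge|I|$ on $I$ and $\pb[X_\theta\in I,\theta<\tau]>0$. On this event we could continue until $\tau$ or the exit from $I$, whichever comes first. That adds at most $|I|\ind_I$ to $\ell^\theta$ and contradicts maximality. So $\mu^\theta\le\mu$ on $\{w>0\}$.

If $w(x)=0$, then for all $r>0$,
\[
\int_0^rw''\big((x-u,x+u)\big)\,\dif u=w(x+r)+w(x-r)\ge0 .
\]
Differentiating the measure $w''$ with respect to $|w''|$ shows that $w''\ge0$ on $\{w=0\}$. Thus $\mu^\theta\le\mu$ everywhere, and $\theta$ is an embedding. By \eqref{eq:tanaka}, $\ell^\theta=g$, and no embedding has a smaller expected local time. So the conditions of Theorem~\ref{thm:main} hold and $\xi^*=gm$. Part i) follows from Theorem~\ref{thm:min} and the fact that $\theta$ is not randomised. Part ii) follows from Theorem~\ref{thm:harris} and Proposition~\ref{prop:ver}.

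For iii), write $\tau=\tau_C$ and let $R$ be its function. Put $A_t=\{x:\E[L^x_{t\wedge\tau}]=\E[L^x_\tau]\}$ and $R^\circ(x)=\inf\{t:x\in A_t\}$. The function $(t,x)\mapsto\E[L^x_{t\wedge\tau}]$ is continuous, so the barrier is closed. If $R(x)<t$, then $x$ is not visited during $[t,\tau)$, and so $x\in A_t$. Hence $R^\circ(X_\tau)\le R(X_\tau)\le\tau$. Next, by continuity of local time, a.s.\ $L^x_\tau=L^x_{t\wedge\tau}$ for all $x\in A_t$ at once. At the first entrance time of $A_t$ from time $t$ on, the local time at the entrance point starts to grow immediately. This entrance time is therefore at least $\tau$. Taking $t$ rational, we find that $R^\circ$ satisfies Definition~\ref{def:root}, and Proposition~\ref{prop:hit} gives $\tau=T_{R^\circ}$. The last claim follows from i).
\end{proof}

\begin{example}
For integrable laws, let $\poten\mu(x)=-\int|x-y|\,\mu(\dif y)$ and $C^*=\sup(\poten\mu-\poten\nu)$. Then $G-\inf G=\poten\nu-\poten\mu+C^*$, and we recover the minimal Root's embedding of \citet[Thm.~4.6]{Wang}. Its optimality now holds without the integrability condition imposed in his Theorem~5.2.

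If only $\mu$ is integrable, then $G\ge-2\int|y|\,\mu(\dif y)$, so a Root's embedding exists for \emph{every} $\nu$. For the other cases, use
\[
G(x)=2\int_0^x\big[\nu\big((y,\infty)\big)-\mu\big((y,\infty)\big)\big]\dif y,\qquad x>0,
\]
and the analogous formula for $x<0$. If $\nu$ is integrable and $\mu$ is not, there is no Root's embedding, and no minimal embedding has the property \eqref{mpe}. If $\nu$ and $\mu$ are Cauchy laws with scales $a$ and $b$, then $G(x)=\frac2\pi(a-b)\log|x|+O(1)$ at infinity. A Root's embedding then exists exactly when $b\le a$.
\end{example}

\subsection{Planar Brownian motion}

Let $X$ be Brownian motion in $\R^2$. It is Harris recurrent with $m$ equal to Lebesgue measure, and its semipolar sets are polar. Define
\[
k_y(x)=\frac1\pi\log\frac{|x-y|}{1+|y|},\qquad G(x)=\int k_y(x)\,(\mu-\nu)(\dif y).
\]
The triangle inequality gives $\pi|k_y(x)|\le\log(1+|x|)+\log(1+|x-y|^{-1})$. So for all probability measures $\nu$ and $\mu$, the function $G$ is defined a.e.\ and
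\begin{equation}\label{eq:growth}
\int|G(x)|\,(1+|x|)^{-3}\,\dif x<\infty .
\end{equation}

\begin{thm}\label{thm:2d}
A Root's embedding exists if and only if $G$ is essentially bounded below. In that case $\xi^*=(G-\operatorname{ess\,inf}G)\,\dif x$. If moreover $\nu\wedge\mu$ charges no polar set, the minimal Root's embedding is unique and is the hitting time of a barrier.
\end{thm}

\begin{proof}
We have $P_sk_y-k_y=\int_0^sp_r(\cdot-y)\,\dif r$, where $p_r$ is the heat kernel. Hence $(G+C)\,\dif x$ satisfies \eqref{PE} whenever it is non-negative.

Conversely, let $\xi$ be a solution. By \eqref{PE} it has a density $g$, and $P_sg<\infty$ a.e.\ for every $s$. The function $h=g-G$ satisfies $h=P_sh$ a.e.\ for every $s$, so it has a harmonic version. Since $h^-\le G^+$, the bound \eqref{eq:growth} and the mean value property give $\int_{|x|<r}|h|\,\dif x=o(r^3)$. The estimate $|\nabla h(x)|\le cr^{-3}\int_{|y-x|<r}|h|\,\dif y$ then shows that $h$ is constant.

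So the solutions of \eqref{PE} are the non-negative measures $(G+C)\,\dif x$. Now apply Theorem~\ref{thm:harris} and Propositions~\ref{prop:hit} and~\ref{prop:ver}.
\end{proof}

\begin{example}
Let $\mu$ have a bounded density and a finite logarithmic moment. Then $\pi\int k_y(x)\,\mu(\dif y)\ge\log(1+|x|)-c$ for a constant $c$, while $\pi k_y(x)\le\log(1+|x|)$ for all $y$. So $\mu$ is embedded by the hitting time of a barrier, whatever the starting law.
\end{example}

\section{Multi-marginal Skorokhod embedding problem}\label{sec:multi}

We return to a general right process, and consider laws $\mu_0=\nu,\mu_1,\dots,\mu_N$. Let $0=\theta_0\le\theta_1\le\dots\le\theta_N$ be finite stopping times with $X_{\theta_k}\sim\mu_k$. Following \citet[Prop.~6.5]{Wang}, we call the sequence \emph{minimal} if each $\theta_k-\theta_{k-1}$ is a minimal embedding for the process started at time $\theta_{k-1}$. Since our results need no regularity of $X$, they can be applied to a delayed process. This gives the following extension of the constructions of \citet{COT} and \citet{Wang}.

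\begin{thm}
Suppose that \eqref{SEP} and \eqref{PE} are solvable for each pair $(\mu_{k-1},\mu_k)$. Then there are a minimal sequence $(\tau_k)$ and Borel functions $R_k$ such that, a.s.,
\[
R_k(X_{\tau_k})\le\tau_k\qquad\text{and}\qquad R_k(X_t)\ge t\quad\text{for }\tau_{k-1}\le t<\tau_k .
\]
Every minimal sequence $(\theta_k)$ satisfies $\Oc^{\theta_k}_t\le\Oc^{\tau_k}_t$ for all $k$ and $t$. Hence $\E[F(\theta_k)]\le\E[F(\tau_k)]$ for all non-decreasing concave $F$.
\end{thm}

\begin{proof}
Let $\xi_k^*$ be the least solution for $(\mu_{k-1},\mu_k)$. By Theorem~\ref{thm:min}, a sequence is minimal exactly when its occupation measure over the $k$th interval is $\xi^*_k$ for each $k$. We use induction on $k$, and write $S=\tau_{k-1}$.

Let $E'$ be the disjoint union of $E$ and $W=(0,\infty)\times E$. Put $X'_t=(S-t,X_S)$ for $t<S$ and $X'_t=X_t$ for $t\ge S$. In the filtration $(\mathcal F_{t\vee S})$ this is a Borel right process on $E'$, which counts down in $W$ and then moves like $X$. Its occupation measure $\xi'$ before $S$ is carried by $W$ and is at most $\dif r\otimes\mu_{k-1}$.

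The time $S$, followed by a minimal embedding of $\mu_k$, embeds $\mu_k$ in $X'$ with the $\sigma$-finite occupation measure $\xi'+\xi_k^*$. Theorem~\ref{thm:exist} gives a Root's embedding $\tau_k$ for $X'$ with the same occupation measure. Since $\mu_k$ is carried by $E$, we have $\tau_k\ge S$, so $\tau_k$ is a randomised stopping time of $(\mathcal F_t)$. The $k$th step is minimal, and we take for $R_k$ the restriction to $E$ of the function of $\tau_k$.

Consider the scheme \eqref{eq:scheme} for $X'$ with budget $\xi'+\xi^*_k$. On $W$ it equals the occupation measure of the unstopped process up to time $j\delta$. Its restriction $e_j$ to $E$ therefore satisfies $e_{j+1}=(\iota_j+e_jP_\delta)\wedge\xi_k^*$, where, by the proof of Lemma~\ref{lem:bal},
\[
\iota_j(f)=\E\int_0^{(j+1)\delta}\ind_{S\le t<S+\delta}f(X_t)\,\dif t=\big(\nu V_\delta+\Oc^S_{j\delta}P_\delta-\Oc^S_{(j+1)\delta}\big)(f).
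\]
So $\tilde o_j=\Oc^S_{j\delta}+e_j$ obeys
\[
\tilde o_{j+1}=\big(\nu V_\delta+\tilde o_jP_\delta\big)\wedge\big(\Oc^S_{(j+1)\delta}+\xi_k^*\big),
\]
and $\tilde o_{t/\delta}\to\Oc^{\tau_k}_t$ as $\delta\to0$, for dyadic $t$.

For a minimal sequence $(\theta_k)$, the induction hypothesis gives $\Oc^{\theta_k}_t\le\Oc^{\theta_{k-1}}_t+\xi^*_k\le\Oc^S_t+\xi^*_k$. Together with \eqref{eq:bal}, this yields $\Oc^{\theta_k}_{j\delta}\le\tilde o_j$ by induction on $j$. Letting $\delta\to0$ gives $\Oc^{\theta_k}_t\le\Oc^{\tau_k}_t$. The statement about $F$ follows as in Theorem~\ref{thm:opt}.
\end{proof}

\end{document}
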